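# A short proof of the Kashaev–Mangazeev–Mariño resummation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev, Mangazeev and Mariño evaluated the deformed Borel–Laplace sum of Habiro's series for the figure-eight knot, and of divergent basic hypergeometric series in general. We give a short elementary proof of both formulas. The Borel transform and the Laplace kernel are expanded by the same geometric-series identity, and their product is integrated term by term. The only results quoted are the $q$-binomial theorem and Jacobi's triple product.

## 1. The theorem

Fix $0<q<1$ and an integer $d\ge1$, and put $p=q^d$. Write $(a;p)_m=\prod_{j=0}^{m-1}(1-ap^j)$, $(a)_m=(a;q)_m$, and $(a,b)_m=(a)_m(b)_m$. Let $\Omega=\mathbb C\setminus(-\infty,0]$, with the principal logarithm. Put

$$\gamma_p(m)=(-1)^mp^{m(m-1)/2},\qquad \gamma=\gamma_q .$$

We use the $q$-binomial theorem and Jacobi's triple product [GR, §§1.3, 1.6]:

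$$\frac{(bu)_\infty}{(au)_\infty}=\sum_{l\ge0}\frac{\prod_{j=0}^{l-1}(a-bq^j)}{(q)_l}\,u^l\qquad(|au|<1),\tag{1}$$

$$\theta_p(v):=\sum_{k\in\mathbb Z}\gamma_p(k)v^k=(p,v,p/v;p)_\infty\qquad(v\neq0).\tag{2}$$

The cases $b=0$ and $a=0$ of (1) are Euler's expansions $1/(u)_\infty=\sum u^l/(q)_l$ and $(u)_\infty=\sum\gamma(l)u^l/(q)_l$.

Following [KMM], a formal series $f$ and its *$p$-Borel transform* $\tilde f$ are related by

$$f(z)=\sum_{m\ge0}\frac{\alpha_mz^m}{\gamma_p(-m)},\qquad \tilde f(w)=\sum_{m\ge0}\frac{\alpha_m(-w)^m}{(p;p)_m}.$$

If $\tilde f$ continues analytically along the ray through $z$ and the integral below converges, the *$p$-Borel–Laplace sum* of $f$ is

$$\hat f(z)=\frac{-1}{\log p}\int_0^\infty\tilde f(zt)K(t)\,dt,\qquad K(t)=\frac1{(-t;p)_\infty}.$$

The answers are expressed through the elementary integral

$$\ell_p(y):=\frac{-1}{\log p}\int_0^\infty\frac{dt}{(1+yt)(1+t)}=\frac{\log y/\log p}{1-y}\qquad(y\in\Omega),\tag{3}$$

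whose value at $y=1$ is $-1/\log p$.

The main evaluation in [KMM] has two forms. The first gives the analytic Jones invariant of the figure-eight knot.

**Theorem A** ([KMM, Theorem 1]). *Let $n\ge0$ be an integer, let $|\operatorname{Re}x|<n+1$, and let $z\in\Omega$. The $q$-Borel–Laplace sum of $J_x(z)=\sum_{m\ge0}(q^{1+x},q^{1-x})_m\,z^m/\gamma(-m)$ exists, and*

$$\begin{aligned}\hat J_x(z)={}&\sum_{m=0}^{n-1}\frac{(q^{1+x},q^{1-x})_m}{\gamma(-m)}z^m\\&+\frac{z^n(q^{1+x},q^{1-x})_\infty}{(q)_\infty^3}\sum_{m\in\mathbb Z}\frac{\frac{\log z}{\log q}+m}{1-zq^m}\,q^{mn}\gamma(-m)\,(q^{1-m-x})_\infty\;{}_1\phi_1\!\left[\begin{matrix}0\\q^{1-m-x}\end{matrix};q,q^{1-m+x}\right].\end{aligned}$$

The fraction in the last sum is $\ell_q(zq^m)$, and for every $c\in\mathbb C$ we read

$$(c)_\infty\;{}_1\phi_1\!\left[\begin{matrix}0\\c\end{matrix};q,y\right]=\sum_{i\ge0}\frac{\gamma(i)y^i}{(q)_i}(cq^i)_\infty.\tag{4}$$

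In [KMM] it is also assumed that $x$ is real and $z\notin q^{\mathbb Z}$. We need neither assumption.

**Theorem B** ([KMM, Theorem 3]). *Let $s\ge0$ and $r>s+1$ be integers, let $|a_1|,\dots,|a_r|<1$, and suppose $(b_1,\dots,b_s)_\infty\ne0$. Put $p=q^{r-s-1}$, $\kappa=(-1)^{r-s}$, $b_{s+1}=\dots=b_{r-1}=0$ and $b_r=q$. For $\kappa z\in\Omega$, the $p$-Borel–Laplace sum of*

$${}_r\phi_s(z)=\sum_{m\ge0}\frac{(a_1,\dots,a_r)_m}{(b_1,\dots,b_s,q)_m}\,\gamma(m)^{1+s-r}z^m$$

*exists and equals*

$$\frac{(a_1,\dots,a_r)_\infty}{(b_1,\dots,b_s,q)_\infty}\sum_{l_1,\dots,l_r\ge0}\hat\mu_p\big(\kappa pzq^{l_1+\dots+l_r}\big)\prod_{i=1}^r\frac{\prod_{j=0}^{l_i-1}(a_i-b_iq^j)}{(q)_{l_i}},$$

*where $\hat\mu_p(y)=(p;p)_\infty^{-3}\sum_{k\in\mathbb Z}\gamma_p(-k)\,\ell_p(yp^k)$ for $y\in\Omega$.*

## 2. Previous work and what is new

The proof in [KMM, §4] has three stages.

1. It develops a calculus of "simple meromorphic" functions. A contour integral gives a residue formula for their Hadamard products, which is then passed through the Laplace transform (Example 1, Lemma 1, Corollaries 2 and 3).
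2. It sums the model series $\sum z^m/\gamma(-m)$, using Watson's contour integral, Ramanujan's $q$-beta integral and a further Mellin–Barnes evaluation (Example 4). Applying stage 1 to this sum $r$ times gives Theorem B.
3. It proves that resummation commutes with multiplication by polynomials (Lemma 3). Theorem A follows by applying Theorem B to a shifted tail of the series and simplifying a triple sum.

Di Vizio and Zhang [DZ] studied this summation method earlier, in a different normalisation, and compared it with summation against a theta kernel. Meikle and Olde Daalhuis [MO] give integral representations and connection formulas for the theta-kernel sum of ${}_2\phi_0$.

The closest later work is by Fang [F]. He expands the Borel transform of a series with "analytic tails" into simple fractions by the geometric-series identity (6) below [F, §1.3]. At $z=1$ he extends the logarithmic decomposition of [KMM] to a family of twist knots, by applying the residue theorem to the Laplace integrand times $\log(-t)$. The coefficient of $1/\log q$ appears there as a pairing of residues of the Borel transform and of the kernel [F, Theorem E]. Theorems A and B are not among the main results of [F], and I know of no earlier proof of them besides that of [KMM].

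**What is new** is the following argument. We apply (6) to the kernel as well as to the Borel transform. If the Borel series starts at index $n$, we start the kernel series at index $-n$, which is allowed because $1/(p;p)_m=0$ for $m<0$. The powers $t^n$ and $t^{-n}$ then cancel, and every term of the product is the integrand of (3).

This one calculation replaces all three stages and treats all $n$, $r$ and $s$ together. It uses no contour integral, residue calculation, Hadamard product or $q$-beta integral. It gives the following more general formula, of which Theorems A and B are special cases.

**Proposition.** *Let $n\ge0$. Suppose that $\alpha_m=A(q^m)$ for all $m\ge n$, where $A$ is a power series with radius of convergence greater than $q^n$. Define $c_m$ by*

$$\sum_{m\in\mathbb Z}c_mu^m=\frac{A(u)\,\theta_p(u^{-d})}{(p;p)_\infty^3}.$$

*Then $\hat f(z)$ exists for all $z\in\Omega$, and*

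$$\hat f(z)=\sum_{m=0}^{n-1}\frac{\alpha_mz^m}{\gamma_p(-m)}+z^n\sum_{m\in\mathbb Z}c_m\,q^{mn}\,\ell_p(zq^m).\tag{5}$$

## 3. The proof

### Proof of the Proposition

**Step 1: polynomials are their own sums.** The kernel decays faster than any power of $t$, and $tK(t)=K(pt)-K(t)$. Hence its moments $M_m=\int_0^\infty t^mK(t)\,dt$ satisfy

$$M_0=\lim_{\varepsilon\to0}\int_{p\varepsilon}^{\varepsilon}K(t)\frac{dt}t=-\log p,\qquad M_m=(p^{-m}-1)M_{m-1}\quad(m\ge1).$$

Thus $M_m/M_0=(-1)^m(p;p)_m/\gamma_p(-m)$, which says that the sum of $z^m$ is $z^m$. We may therefore assume that $\alpha_m=0$ for $m<n$.

**Step 2: expand both factors.** Let $N\in\mathbb Z$, and let $G(u)=\sum_{j\ge0}G_ju^j$ have radius of convergence greater than $q^N$. For $0<|w|<1$, interchanging two absolutely convergent sums gives

$$\sum_{m\ge N}G(q^m)(-w)^m=(-w)^N\sum_{j\ge0}\frac{G_j\,q^{jN}}{1+q^jw}.\tag{6}$$

The right side continues the left side analytically to $\Omega$, because

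$$|1+y|\ge(1+|y|)\cos\big(\tfrac12\arg y\big)\qquad(y\in\Omega).\tag{7}$$

Now consider the entire function

$$E(u)=\frac{(pu^d;p)_\infty}{(p;p)_\infty}=\sum_{k\ge0}E_ku^k .$$

It satisfies $E(q^m)=1/(p;p)_m$ for $m\ge0$, and $E(q^m)=0$ for $m<0$. Put $G=AE$. By the definition of $\tilde f$ and Euler's expansion, near the origin

$$\tilde f(w)=\sum_{m\ge n}G(q^m)(-w)^m,\qquad K(t)=\sum_{m\ge-n}E(q^m)(-t)^m .$$

Apply (6) to both series and multiply. For all $t>0$,

$$\tilde f(zt)K(t)=z^n\sum_{j,k\ge0}\frac{G_jE_k\,q^{(j-k)n}}{(1+q^jzt)(1+q^kt)}.$$

**Step 3: integrate.** Substitute $t\mapsto q^{-k}t$ in the $(j,k)$ term and use (3):

$$\hat f(z)=z^n\sum_{j,k\ge0}G_jE_k\,q^{-k}\,q^{(j-k)n}\,\ell_p(zq^{j-k}).$$

To justify termwise integration, note that by (7), taking absolute values under the integral replaces $\ell_p(zq^{j-k})$ by at most

$$\ell_p(|z|q^{j-k})\big/\cos\big(\tfrac12\arg z\big)=O(1+|j-k|).\tag{8}$$

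The sequences $G_jq^{jn}$ and $E_kq^{-k(n+1)}$ decay geometrically, so Fubini's theorem applies.

Finally, collect the terms with $j-k=m$. This gives (5), since by (2)

$$\sum_{j,k\ge0}G_jE_kq^{-k}u^{j-k}=A(u)E(u)E\Big(\frac1{qu}\Big)=A(u)\frac{(pu^d,u^{-d};p)_\infty}{(p;p)_\infty^2}=\sum_{m\in\mathbb Z}c_mu^m.\qquad\blacksquare$$

### Proof of Theorem A

Take $d=1$, $a=q^{1+x}$, $b=q^{1-x}$ and

$$A(u)=\frac{(a,b)_\infty}{(au,bu)_\infty}.$$

The hypothesis on $x$ says that $|aq^n|<1$ and $|bq^n|<1$. So the radius of convergence of $A$ exceeds $q^n$, and $A(q^m)=(a,b)_m$ for $m\ge n$.

By Euler's expansions and the rule $\gamma(j+k)=\gamma(j)\gamma(k)q^{jk}$, the coefficient of $u^m$ in $\theta_q(1/u)/(au,bu)_\infty$ is

$$\sum_{i,j\ge0}\frac{a^ib^j\,\gamma(i+j-m)}{(q)_i(q)_j}=\sum_{i\ge0}\frac{a^i\gamma(i-m)}{(q)_i}(bq^{i-m})_\infty=\gamma(-m)\sum_{i\ge0}\frac{\gamma(i)(aq^{-m})^i}{(q)_i}(bq^{i-m})_\infty .$$

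In view of (4), formula (5) is now Theorem A. $\blacksquare$

### Proof of Theorem B

Take $d=r-s-1$, $n=0$ and

$$A(u)=\prod_{i=1}^r\frac{(a_i)_\infty}{(b_i)_\infty}\cdot\frac{(b_iu)_\infty}{(a_iu)_\infty}.$$

Its radius of convergence exceeds $1$, and $A(q^m)=\prod_i(a_i)_m/(b_i)_m$. Since $\gamma(m)^{-d}=(\kappa p)^m/\gamma_p(-m)$, we have ${}_r\phi_s(z)=f(y)$ with $y=\kappa pz$. By definition, its sum is $\hat f(y)$.

By (5), $\hat f(y)$ is obtained from $A(u)\theta_p(u^{-d})/(p;p)_\infty^3$ by replacing each $u^m$ with $\ell_p(yq^m)$. This replacement sends $u^l\theta_p(u^{-d})/(p;p)_\infty^3$ to $\hat\mu_p(yq^l)$. Expanding the $r$ factors of $A$ by (1) therefore gives the stated formula. The rearrangement is absolutely convergent, because all coefficients decay geometrically and $\ell_p(yq^m)=O(1+|m|)$ by (8). $\blacksquare$

This completes the proof of the main theorem in both forms.

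## 4. Supplement: the expansions at infinity

Theorems 2 and 4 of [KMM] give expansions at $z=\infty$ for the figure-eight knot and the negative trefoil. Both also follow from (5), again without the integrals of Watson and Ramanujan. The residue calculation is that of [KMM], written in a multiplicative variable. We do not treat Theorem 5 of [KMM], which concerns a differently defined, twice-resummed function for the knot $5_2^-$.

Put $h=-\log q$ and $X=q^x$, and assume $X^2\notin q^{\mathbb Z}$. Let $d\in\{1,2\}$ and $\alpha_m=(qX,q/X)_m$. For $d=1$, $f(z)$ is the figure-eight series. For $d=2$, $f(-z/q)$ is the trefoil series. The function called $g_{2,q}$ in [KMM] is

$$g(z,x)=\sum_{\sigma\in x+(2\pi i/h)\mathbb Z}\frac{z^{-\sigma}}{\sin^2\pi\sigma}.$$

**Corollary.** *Let $z\in\Omega$, with $|z|>1$ if $d=2$. Then*

$$\hat f(z)=\sum_{Y\in\{1,X,1/X\}}\rho_Y\sum_{k\ge0}\frac{\big(q^{k(k+1)/2}Y^k\big)^{2-d}(-z)^{-k}}{(qXY,qY/X)_k},$$

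*where*

$$\rho_1=\frac1{z(1-X)(1-1/X)},\qquad \rho_{X^{\pm1}}=\frac{\pi^2g(z,\pm x)}{dh^2z}\cdot\frac{(qX,q/X)_\infty\,\theta_p(X^{\mp d})}{(q,X^{\mp2})_\infty\,(p;p)_\infty^3}.$$

*Proof.* Define $\Lambda(q^{-\sigma})=\pi^2g(z,\sigma)/(dh^2)$. This function is meromorphic on $\mathbb C^\times$, with poles only on $q^{\mathbb Z}$. It satisfies $\Lambda(qu)=z\Lambda(u)$, and $\Lambda(u)\sim1/(d\log^2u)$ as $u\to1$.

We use the standard Fourier integral

$$\int_{\mathbb R}\frac{e^{-i\omega\tau}}{\cosh^2\pi\tau}\,d\tau=\frac{\omega}{\pi\sinh(\omega/2)}\qquad(|\operatorname{Im}\omega|<2\pi).$$

Unfolding Cauchy's formula on $|u|=q^{-1/2}$ shows that the coefficient of $u^{-m}$ in $\Lambda$ on $1<|u|<1/q$ is

$$\frac{\pi}{2dh}\int_{\mathbb R}\frac{(zq^m)^{-1/2-i\tau}}{\cosh^2\pi\tau}\,d\tau=\ell_p(zq^m).$$

Hence $\Lambda(u)=z^n\sum_mq^{mn}\ell_p(zq^m)u^{-m}$ on $q^n<|u|<q^{n-1}$.

Choose $n\ge0$ with $n+1>|\operatorname{Re}x|$, and take $A$ as in the proof of Theorem A. For $R$ slightly larger than $q^n$, formula (5) becomes

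$$\hat f(z)=\sum_{m=0}^{n-1}\frac{\alpha_mz^m}{\gamma_p(-m)}+\frac1{2\pi i}\oint_{|u|=R}F(u)\frac{du}u,\qquad F(u)=\frac{A(u)\theta_p(u^{-d})\Lambda(u)}{(p;p)_\infty^3}.$$

The poles of $F$ are simple. They lie at $q^m$ for $m\in\mathbb Z$ and at $q^{-k-1}X^{\mp1}$ for $k\ge0$. From $\theta_p(pv)=-\theta_p(v)/v$ we get

$$F(u/q)=\frac{-u^{d-2}}{z\,(1-X/u)\,(1-1/(Xu))}\,F(u).\tag{9}$$

As $u\to\infty$, the multiplier in (9) tends to $0$ if $d=1$ and to $-1/z$ if $d=2$. So the integrals over $|u|=Rq^{-N}$ tend to zero as $N\to\infty$. The contour term is therefore minus the sum of the residues of $F(u)\,du/u$ in $|u|>R$.

The residue at $1$ is $1$. By (9), the residue at $q^m$ is $\alpha_mz^m/\gamma_p(-m)$ for $m\ge0$, so the poles with $0\le m<n$ cancel the finite sum.

The remaining poles are $q^{-k-1}/Y$, with $k\ge0$ and $Y\in\{1,X,1/X\}$. For $k=0$ the residue is $-\rho_Y$. This follows from (9) when $Y=1$. Otherwise it is read off from the factor $1/(1-qYu)$ of $A$, using $\theta_p(pY^d)=\theta_p(Y^{-d})$ and $\Lambda(u/q)=\Lambda(u)/z$. By (9), passing from $k$ to $k+1$ multiplies the residue by

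$$\frac{-(q^{k+1}Y)^{2-d}}{z(1-q^{k+1}XY)(1-q^{k+1}Y/X)}.$$

Summing over $k$ and $Y$ gives the formula. $\blacksquare$

For $d=1$, the inner sums are ${}_2\phi_2(0,q;qX,q/X;q,q/z)$ and ${}_1\phi_1(0;qX^{\pm2};q,qX^{\pm1}/z)$. Since $\theta_q(X^{\mp1})=(1-X^{\mp1})(q,qX,q/X)_\infty$, this is Theorem 2 of [KMM].

For $d=2$, replace $z$ by $-z/q$. The inner sums become ${}_3\phi_2(0,0,q;qX,q/X;q,q/z)$ and ${}_2\phi_1(0,0;qX^{\pm2};q,q/z)$. As in [KMM], apply the limiting case

$${}_2\phi_1(0,0;c;q,y)=\frac{{}_1\phi_1(y;0;q,c)}{(c,y)_\infty}$$

of Heine's transformation [GR, (III.1)], and collect the products using (2). This gives Theorem 4 of [KMM] for $|z|>q$, where its series converges. The identity extends to all $z\in-\Omega$ by analytic continuation, since (8) is locally uniform in $z$.

## References

[DZ] L. Di Vizio and C. Zhang, *On $q$-summation and confluence*, Ann. Inst. Fourier 59 (2009), 347–392; arXiv:0709.1610.

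[F] H. Fang, *Spectral summation and critical asymptotics of Newton knot invariants*, arXiv:2611.31827 (2026).

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[KMM] R. Kashaev, V. Mangazeev and M. Mariño, *Analytic quantum invariants*, arXiv:2610.24247 (2026).

[MO] D. Meikle and A. Olde Daalhuis, *The $q$-Laplace transforms compared: the basic confluent hypergeometric function ${}_2\phi_0$*, arXiv:2510.24485 (2025).
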